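\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\wti}{\widetilde}
\newcommand{\lb}{\label}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Doubly Indefinite Sturm--Liouville Expressions]{Boundary Data Maps and Inverse Spectral Theory for Doubly Indefinite Sturm--Liouville Expressions on a Finite Interval}
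\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem for the Dirichlet-to-Neumann map of $r^{-1}[-(d/dx)p(d/dx)+q]$, with merely integrable $1/p$, $q$, $r$, when both $p$ and $r$ change sign. No definite inner product is then available, and uniqueness up to Liouville transformations is false. We show that the only further ambiguity consists of folds, which may be infinitely nested and are organized by a real tree. The sign changes may be dense. We only require that all four sign patterns of $(p,r)$ accumulate simultaneously at no more than countably many points.

The central result is that a transfer matrix of minimal type is constant. It also yields a two-spectra theorem, a geometric description of the Dirichlet problems whose spectrum is the whole plane, and a version of de Branges's uniqueness theorem for Hamiltonians of positive determinant and arbitrary sign.
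\end{abstract}

\maketitle

{\scriptsize \tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \lb{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper asks how much of a regular three-coefficient Sturm--Liouville expression
\begin{equation} \lb{1.1}
\tau=\frac{1}{r(x)}\Big[-\frac{d}{dx}p(x)\frac{d}{dx}+q(x)\Big],\quad x\in(a,b),
\end{equation}
can be recovered from its boundary data maps. These maps were studied in \cite{CGM10} and, for $p,r>0$ and all self-adjoint boundary conditions, in \cite{CGNZ14}. The latter paper observes that one diagonal entry determines the operator if $p=r=1$, and leaves the general inverse problem for future work. We treat it in the setting where neither $p$ nor $r$ has a fixed sign (cf.\ \cite{Ze05}).

All uniqueness theorems for integrable coefficients known to us rest on an inner product that is definite, or nearly so. If $r>0$, the Weyl function determines $\tau$ up to a Liouville transformation; see \cite{Be03} and \cite{EGNT13}, where $p$ may change sign. If $r$ changes sign but the energy form is positive, one has the left-definite theory of \cite{BBW09} and \cite{EK16}. These results are closely tied to de Branges's theorem on nonnegative Hamiltonians \cite{dB68}, which was extended to finitely many negative squares in the series beginning with \cite{KW99}. Smooth coefficients with finitely many turning points are accessible by asymptotic integration \cite{FY97}.

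If $p$ and $r$ both change sign, both quadratic forms have infinitely many positive and negative squares. A new phenomenon also appears. For $p=r=\sgn(x)$ and $q=0$ on $(-1,1)$, the second half of the interval undoes the first, the transfer matrix is the identity, and every complex number is a Dirichlet eigenvalue. Such degenerate problems are discussed in \cite{AM87} and \cite{Mi04}; in optics the two halves are called complementary media \cite{PR03}. A \emph{fold} of this kind can be inserted anywhere without affecting the boundary data, and folds can be nested indefinitely.

Our main result, Theorem \ref{t5.2}, says that nothing else can be hidden. Let $\psi$ be the row of the two standard solutions of $\tau u=0$, and consider the path $\gamma(x)=\int_a^x r\,\psi^\top\psi\,dx'$. Under Hypothesis \ref{h2.2} we prove:
\begin{quote}
\emph{Two expressions have the same Weyl function if and only if their paths $\gamma$ are tree-like equivalent. If neither contains a fold, this forces them to be Liouville transforms of each other.}
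\end{quote}
Hypothesis \ref{h2.2} covers all the sign configurations mentioned above, as well as arbitrary measurable sign changes with $pr>0$. It excludes only the case where all four sign patterns of $(p,r)$ accumulate on an uncountable set. We have not been able to settle that case.

Tree-like equivalence was introduced by Hambly and Lyons \cite{HL10}. They showed, using developments into hyperbolic space, that a rectifiable path is determined up to this equivalence by \emph{all} of its iterated integrals. Their theorem does not apply here, since the transfer matrix retains only four linear combinations of the exponentially many iterated integrals of each order. We use only its elementary converse.

The paper is arranged as follows. Section \ref{s2} interprets the logarithm of the norm of the transfer matrix as a hyperbolic distance that is subharmonic in the spectral parameter. Section \ref{s3} contains the step that replaces de Branges's ordering theorem: two pieces of the interval that cancel to leading exponential order cancel exactly. Its proof is an iteration in the spirit of De Giorgi's improvement of flatness. In Section \ref{s4} we pass to high-frequency limits, borrowing Azarin's limit sets \cite{Az09} and the Morgan--Shalen degeneration of hyperbolic space to a tree \cite{MS84}. The inverse theorems follow in Section \ref{s5}, and Section \ref{s6} lists what remains open. Appendix \ref{sA} collects standard facts on subharmonic functions and trees.

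Regarding notation, $\bbD$ is the open unit disk, $\|\cdot\|$ is the operator norm on $\bbC^2$, and $u^{[1]}=pu'$. We write the spectral parameter as $\la=z^2$. For the complex variable under consideration ($z$ or $\zeta$), the symbols $\xi$ and $\eta$ always denote the \emph{absolute values} of its real and imaginary parts. The letter $C$ denotes constants that may change from line to line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basics on Indefinite Expressions and Their Transfer Matrices} \lb{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work with the following two sets of assumptions.

\begin{hypothesis} \lb{h2.1}
Let $-\infty<a<b<\infty$. Suppose that $p,q,r$ are real-valued, that $1/p,q,r\in L^1((a,b);dx)$, and that $p$ and $r$ are nonzero a.e.
\end{hypothesis}

\begin{hypothesis} \lb{h2.2}
In addition to Hypothesis \ref{h2.1}, suppose that the set $\Sigma$ is at most countable. Here $x\in[a,b]$ belongs to $\Sigma$ if every neighborhood of $x$ meets each of the four sets $\{\pm p>0,\ \pm r>0\}$ in a set of positive measure.
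\end{hypothesis}

The set $\Sigma$ is empty if one of $p$, $r$, $pr$ has a fixed sign. It is finite if this holds on each of finitely many subintervals.

Let $M(t,s;\la)$ be the transfer matrix, which maps $(u(s),u^{[1]}(s))^\top$ to $(u(t),u^{[1]}(t))^\top$ for all solutions of $\tau u=\la u$. It has determinant one, and it is a real entire function of $\la$ of order at most $1/2$. We abbreviate $M(\la)=M(b,a;\la)$. The Dirichlet eigenvalues are the zeros of $M_{1,2}$. If $M_{1,2}\not\equiv0$, the Dirichlet-to-Neumann map $(u(a),u(b))^\top\mapsto(u^{[1]}(a),-u^{[1]}(b))^\top$ is
\begin{equation} \lb{2.1}
\Lambda(\la)=\frac{1}{M_{1,2}(\la)}\begin{pmatrix}-M_{1,1}(\la)&1\\1&-M_{2,2}(\la)\end{pmatrix},
\end{equation}
and $\Lambda_{1,1}$ is the Weyl function at $a$.

\begin{definition}
We write $s\sim t$ if $M(t,s;\cdot)$ is a constant lower triangular matrix, and then call the interval between $s$ and $t$ a \emph{fold}. The expression $\tau$ is \emph{reduced} if $s\sim t$ implies $s=t$.
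\end{definition}

This is a closed equivalence relation on $[a,b]$. Put $\Phi(x)=M(x,a;0)$, let $\psi(x)$ be the first row of $\Phi(x)$, and set $W(x;\la)=\Phi(x)^{-1}M(x,a;\la)$. Then
\begin{equation} \lb{2.2}
W'=-\la J\gamma'W,\quad \gamma(x)=\int_a^x r\,\psi^\top\psi\,dx',\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
One has $s\sim t$ if and only if $W(s;\cdot)=W(t;\cdot)$ and $\psi(s)$ is parallel to $\psi(t)$. In that case the terms of first order in $\la$ show that $\gamma(s)=\gamma(t)$.

\begin{example}
Let $h$ be absolutely continuous with $h'\ne0$ a.e., let $f,g$ be positive and continuous, and put $1/p=h'f(h)$, $r=h'g(h)$, $q=0$. The solutions are $y\circ h$, where $-(y'/f)'=\la gy$. Hence $s\sim t$ whenever $h(s)=h(t)$. Here $pr>0$, so Hypothesis \ref{h2.2} holds, although $p$ and $r$ may change sign in every subinterval.
\end{example}

For $R\geq1$ we introduce $D_R=\diag(1,R)$ and
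\begin{equation}
\rho_R(s,t;z)=\ln\big\|D_R^{-1}M(t,s;z^2)D_R\big\|.
\end{equation}
Matrices of determinant one satisfy $\|g^{-1}\|=\|g\|\ge1$, so $\rho_R(\cdot,\cdot\,;z)$ is a pseudometric. It is subharmonic in $z$ and invariant under $z\mapsto-z$ and $z\mapsto\overline z$. Moreover, $|\rho_R-\rho_{R'}|\le|\ln(R/R')|$, and Gronwall's inequality gives
\begin{equation} \lb{2.4}
\rho_R(s,t;Rz)\le\int_s^t\big(R|1/p|+R|z|^2|r|+|q|/R\big)\,dx,\quad s<t.
\end{equation}

\begin{lemma} \lb{l2.5}
For any four points, $\rho_{jk}=\rho_R(x_j,x_k;z)$ satisfies
\begin{equation} \lb{2.5}
\rho_{12}+\rho_{34}\le\max\{\rho_{13}+\rho_{24},\,\rho_{14}+\rho_{23}\}+\ln 8.
\end{equation}
\end{lemma}
\begin{proof}
Put $g_j=D_R^{-1}M(x_j,a;z^2)D_R$. Up to sign, the entries of $g_jg_k^{-1}$ are the determinants $[v_j,v_k]$ formed from a row of $g_j$ and a row of $g_k$. Choose rows with $2|[v_1,v_2]|\ge e^{\rho_{12}}$ and $2|[v_3,v_4]|\ge e^{\rho_{34}}$, and use Pl\"ucker's identity $[v_1,v_2][v_3,v_4]=[v_1,v_3][v_2,v_4]-[v_1,v_4][v_2,v_3]$.
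\end{proof}

Let $\mu=|r/p|^{1/2}$. We call $x_0\in(a,b)$ \emph{regular} if it is a Lebesgue point of $1/p$ and $r$ at which both are nonzero. Almost every point is regular. A regular point is \emph{elliptic} if $p(x_0)r(x_0)>0$ and \emph{hyperbolic} otherwise, and we set $\omega_{x_0}=\eta$ and $\omega_{x_0}=\xi$, respectively. The substitution $(r,z)\mapsto(-r,iz)$ interchanges the two types. The deviation from constant coefficients is measured by
\begin{equation}
\nu_{x_0}(I)=\mu(x_0)\int_I\big(|p(x_0)/p-1|+|r/r(x_0)-1|\big)\,dx,
\end{equation}
so that $\nu_{x_0}([x_0-h,x_0+h])=o(h)$.

\begin{lemma} \lb{l2.6}
Assume Hypothesis \ref{h2.1} and let $x_0$ be regular. For $s<t$ near $x_0$ put $\ell=\mu(x_0)(t-s)$ and $\nu=\nu_{x_0}([s,t])$. Then, with $C$ independent of $s$, $t$, and $R\ge1$,
\begin{align}
&\rho_R(s,t;R\zeta)\le R\ell\,\omega_{x_0}(\zeta)+R\nu+C+\ln(1/|\zeta|),\quad\zeta\in\bbD, \lb{2.7}\\
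&\big\|\rho_R(s,t;R\,\cdot)-R\ell\,\omega_{x_0}\big\|_{L^1(\bbD)}\le C\big[R\nu+\ln(2+R\ell)\big]. \lb{2.8}
\end{align}
\end{lemma}
\begin{proof}
We may take $x_0$ elliptic. Let $p_0,r_0,\mu_0$ be the values at $x_0$ and $c_0=p_0\mu_0$. For $|z|\ge1$ the function $w=u^{[1]}/(zc_0)$ satisfies
\begin{equation} \lb{2.9}
u'=z\mu_0(p_0/p)w,\quad w'=-z\mu_0(r/r_0)u+qu/(zc_0).
\end{equation}
This system perturbs $-z\mu_0J$, a normal matrix whose real part has norm $\mu_0|\Im z|$. The logarithmic norm of its transfer matrix is therefore at most $\ell|\Im z|+|z|\nu+C$. Changing back to $(u,u^{[1]}/R)$ gives \eqref{2.7} for $|R\zeta|\ge1$. For $|R\zeta|<1$ one simply uses $\rho_R\le C+\ln R$.

For real $z\ge1$, the Pr\"ufer angle defined by $\tan\vartheta=u/w$ satisfies
\begin{equation} \lb{2.10}
|\vartheta(t)-\vartheta(s)-z\ell|\le z\nu+C.
\end{equation}
Start from $\vartheta(s)=\pi/2$. Then $M_{1,1}(t,s;z^2)$ vanishes whenever $\vartheta(t)\in\pi\bbZ$. Being even in $z$, it has at least $(2/\pi)\varrho(\ell-\nu)-C$ zeros in $|z|\le\varrho$. Also $M_{1,1}(t,s;0)\ge1/2$ for $s,t$ near $x_0$. By Jensen's formula, the mean of $\rho_R\ge\ln|M_{1,1}|$ over $|z|=\varrho$ is at least $(2/\pi)\varrho(\ell-\nu)-C\ln(2+\varrho\ell)$. The mean of $|\Im z|$ over that circle is $2\varrho/\pi$. Hence the nonnegative difference of the two sides of \eqref{2.7} has integral at most $C[R\nu+\ln(2+R\ell)]$, which proves \eqref{2.8}.
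\end{proof}

For $s<t$, let $L_e(s,t)$ and $L_h(s,t)$ be the integrals of $\mu$ over the elliptic and the hyperbolic points of $[s,t]$. Let $S_e(s,t)$ and $S_h(s,t)$ be the corresponding integrals of $\sgn(p)\mu$. Pr\"ufer asymptotics of the following kind are known (cf.\ \cite{AM87}, \cite{BV01}); we include the short argument.

\begin{lemma} \lb{l2.7}
Assume Hypothesis \ref{h2.1}, and let $s<t$ and $0<c_1<c_2$. As $R\to\infty$, each entry of $M(t,s;z^2)$ has at least $\pi^{-1}R(c_2-c_1)|S_e(s,t)|-o(R)$ zeros in $[Rc_1,Rc_2]$. The same holds for $i[Rc_1,Rc_2]$ with $S_h$ in place of $S_e$.
\end{lemma}
\begin{proof}
Let $\tan\vartheta=zu/u^{[1]}$ with $\vartheta(s)\in\{0,\pi/2\}$. It suffices to show that $\vartheta(t)/z\to S_e(s,t)$ as $z\to+\infty$. The derivatives of $\vartheta/z$ are dominated by $|1/p|+|r|+|q|$ for $z\geq1$. So every sequence of these functions has a subsequence converging uniformly to an absolutely continuous $\Theta$.

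Rescaling $u^{[1]}$ by a positive constant changes $\vartheta$ by at most $\pi/2$, and changing its sign reverses the direction of rotation. Thus \eqref{2.10} gives $\Theta'=\sgn(p)\mu$ at elliptic points. Near a hyperbolic point the rescaled angle satisfies $\vartheta'=\pm z\mu_0\cos(2\vartheta)$, up to a term whose absolute value has integral at most $z\nu+C$. In each half-turn it must cross an interval of length $\pi/2$ against this drift. Its increment is therefore $O(z\nu+1)$, and $\Theta'=0$ at hyperbolic points.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From Approximate to Exact Cancellation} \lb{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section only Hypothesis \ref{h2.1} is assumed. We fix two regular points $s_0,t_0$ of the same type, which we may take to be elliptic, and parametrize their neighborhoods by
\[
X(\si)=s_0\pm\si/\mu(s_0),\quad\wti X(\si)=t_0\pm\si/\mu(t_0),\quad|\si|\le\si_0.
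\]
The two signs are arbitrary, and $\si_0$ is so small that Lemma \ref{l2.6} applies. Let $\nu$ be the sum of the pull-backs of $\nu_{s_0}$ and $\nu_{t_0}$ to $[-\si_0,\si_0]$. The failure of two windows to cancel at frequency $R$ is measured by the \emph{excess}
\begin{equation}
E(\si,\wti\si;\ell,R)=\frac1{\ell R}\max_{|\te|\le\ell}\,\max_{|z|\le R}\,\rho_R\big(X(\si+\te),\wti X(\wti\si+\te);z\big).
\end{equation}
We will show that a small excess stays small when both $\ell$ and $R$ are decreased. The gain comes from the following lemma.

\begin{lemma} \lb{l3.1}
Let $U\colon\bbD\to[-1,1]$ be harmonic off $\bbR$, with $U(\overline\zeta)=U(\zeta)$. Suppose that $|U+c\eta|$ is subharmonic in the sense of distributions for every $c\in\bbR$. Then there is $c_0\in[-2,2]$ such that $|U-c_0\eta|\le4|\zeta|^2$ for nonreal $|\zeta|\le1/2$.
\end{lemma}
\begin{proof}
By Fatou's theorem, $U$ has a nontangential limit $m$ at almost every $x\in(-1,1)$. Take $c=-m/h$ and let $h\downarrow0$. The subharmonic functions $|U(x+h\zeta)-m\eta|$ converge locally boundedly a.e.\ to $|m||1-\eta|$. This limit is subharmonic only if $m=0$. Hence $U$ extends from the upper half-disk by odd reflection to a harmonic function $\sum_{k\ge1}a_k\Im(\zeta^k)$ bounded by one. Since $|a_k|\le2$, we may take $c_0=a_1$.
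\end{proof}

\begin{lemma} \lb{l3.2}
There are $\eps\in(0,1/16]$, $\delta>0$, and $N\ge1$ with the following property. Let $R\ge64$ and $\ell R\ge N$. Suppose that the intervals of radius $\ell$ about $\si$ and $\wti\si$ lie in $[-\si_0,\si_0]$ and have $\nu$-measure at most $\delta\ell$, and that $E(\si,\wti\si;\ell,R)\le\eps$. Then
\[
E(\si,\wti\si';\ell/2,R/64)\le\eps\ \text{ for some $\wti\si'$ with }\ |\wti\si'-\wti\si|\le\ell/2.
\]
\end{lemma}
\begin{proof}
Otherwise there are counterexamples along a sequence $\eps\downarrow0$, with $\delta=\eps^2$ and $N=\eps^{-3}$. For $|\te|\le1$ and $\zeta\in\bbD$ put
\[
P_\te=X(\si+\te\ell),\quad\wti P_\te=\wti X(\wti\si+\te\ell),\quad\varrho(\cdot,\cdot)=(\ell R)^{-1}\rho_R(\cdot,\cdot\,;R\zeta).
\]
Write $f\approx g$ if $\|f-g\|_{L^1(\bbD)}=o(\eps)$, uniformly in the parameters $\te,\te'$. By assumption and by \eqref{2.8},
\begin{equation} \lb{3.2}
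\varrho(P_\te,\wti P_\te)\le\eps,\qquad\varrho(P_\te,P_{\te'})\approx|\te-\te'|\eta\approx\varrho(\wti P_\te,\wti P_{\te'}).
\end{equation}
The four-point inequality holds for $\varrho$ with error $e_0=\ln(8)/(\ell R)=o(\eps)$.

\emph{Step 1: the two windows lie on one geodesic.} Using the Gromov product \eqref{A.1}, define
\[
B(w)=\tfrac12[\varrho(w,P_{-1})-\varrho(w,P_1)],\qquad H(w)=(P_{-1}|P_1)_w\ge0.
\]
Both functions are $1$-Lipschitz for $\varrho$. The four-point inequality for $w,w',P_{-1},P_1$ gives
\begin{equation} \lb{3.3}
|B(w)-B(w')|\le\varrho(w,w')\le|B(w)-B(w')|+H(w)+H(w')+e_0.
\end{equation}
By \eqref{3.2}, $B(P_\te)\approx\te\eta$ and $H(P_\te)\approx0$.

Now let $w=\wti P_\te$ with $|\te|\le3/4$. Two applications of \eqref{A.2} yield
\[
(\wti P_{-1}|\wti P_1)_w\ge\min\big\{(\wti P_{-1}|P_{-1})_w,\ H(w),\ (P_1|\wti P_1)_w\big\}-e_0.
\]
The left-hand side is $\approx0$. The first and last terms in the minimum are at least $\varrho(w,\wti P_{\pm1})-\eps$, hence at least $\eta/4-\eps$ up to a term $\approx0$. So the minimum equals $H(w)$ outside a subset of $\bbD$ of measure $o(1)$. On that subset we use $H(w)\le H(P_\te)+\eps$. It follows that $H(\wti P_\te)\approx0$.

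Put $u=B(\wti P_{3/4})-3\eta/4$. Since $|B(\wti P_\te)-B(P_\te)|\le\eps$, we have $(|u|-\eps)_+\approx0$. For $|\te|\le5/8$, \eqref{3.3} shows that
\[
|B(\wti P_{3/4})-B(\wti P_\te)|\approx(3/4-\te)\eta.
\]
The difference inside the absolute value is at least $\eta/8-2\eps$ up to a term $\approx0$, so its negative part is $\approx0$. Thus $B(\wti P_\te)\approx u+\te\eta$. Another use of \eqref{3.3} gives
\begin{equation} \lb{3.4}
\varrho(P_\te,\wti P_{\te'})\approx|u+(\te'-\te)\eta|,\quad|\te|,|\te'|\le5/8.
\end{equation}

\emph{Step 2: the offset $u$ is almost a multiple of $\eta$.} For fixed $c\in\bbR$, the functions $v_c=\eps^{-1}\varrho(P_0,\wti P_{c\eps})$ are nonnegative and subharmonic, and $v_c-|u/\eps+c\eta|\to0$ in $L^1(\bbD)$. In particular they are bounded in $L^1(\bbD)$, and hence precompact in $L^1_{\rm loc}(\bbD)$. On the set $|c|\eta>1$ one has $v_c-|c|\eta-\sgn(c)u/\eps\to0$ in $L^1$.

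Taking $|c|$ large, we conclude that along a subsequence $u/\eps$ converges in $L^1_{\rm loc}(\bbD)$ to a function $U$ with $|U|\le1$, and that both $U$ and $-U$ are subharmonic off $\bbR$. Moreover, $U$ is invariant under conjugation, and $|U+c\eta|=\lim v_c$ is subharmonic for every $c$. Let $c_0$ be given by Lemma \ref{l3.1}, and set $\wti\si'=\wti\si-c_0\eps\ell$.

\emph{Step 3: conclusion.} By \eqref{3.4}, $\eps^{-1}\varrho(P_\te,\wti P_{\te-c_0\eps})\to|U-c_0\eta|$ in $L^1_{\rm loc}(\bbD)$, uniformly for $|\te|\le1/2$. Averaging over disks of radius $1/64$ bounds these subharmonic functions by $2^{-8}+o(1)$ on $|\zeta|\le1/64$. Therefore
\[
E(\si,\wti\si';\ell/2,R/64)\le128\big[\eps(2^{-8}+o(1))+\ln(64)/(\ell R)\big]=\eps/2+o(\eps),
\]
which is a contradiction.
\end{proof}

\begin{theorem} \lb{t3.3}
If $\liminf_{\ell\downarrow0}\liminf_{R\to\infty}E(0,0;\ell,R)=0$, then $s_0\sim t_0$.
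\end{theorem}
\begin{proof}
Lemma \ref{l3.2} remains true if $\delta$ is decreased and $N$ is increased. Since $\int_\bbD\eta=4/3$, by \eqref{2.8} we may therefore assume that
\begin{equation} \lb{3.5}
\max_{|z|\le R}\rho_R(X(\si),X(\si+L);z)\ge RL/4\ \text{ if }\ RL\ge N,\ \ \nu([\si,\si+L])\le2\delta L.
\end{equation}
Choose $\ell_0$ small and then $R_0$ large such that $E(0,0;2\ell_0,R_0)\le\eps/2$. Then $E(\si,\si;\ell_0,R_0)\le\eps$ for $|\si|\le\ell_0$. We restrict $\nu$ to $[-2\ell_0,2\ell_0]$; its total mass $\nu_0$ is $o(\ell_0)$. Put $\ell_j=2^{-j}\ell_0$ and $R_j=64^{-j}R_0$, and let $n$ be the first index with $\ell_nR_n<N$. For fixed $\ell_0$ one has $R_n\ge cR_0^{1/7}\to\infty$ as $R_0\to\infty$.

Let $\mathcal G$ be the set of $|\si|\le\ell_0$ with $\nu([\si-\ell,\si+\ell])\le\delta\ell$ for all $\ell>0$. By the Hardy--Littlewood inequality, $|\mathcal G|\ge\ell_0$ if $\ell_0$ is small. For $\si\in\mathcal G$ start from $\wti\si_0=\si$ and apply Lemma \ref{l3.2} repeatedly. This produces nested intervals $I_j(\si)=[\wti\si_j-\ell_j,\wti\si_j+\ell_j]$ with
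\begin{equation} \lb{3.6}
E(\si,\wti\si_j;\ell_j,R_j)\le\eps.
\end{equation}
The process reaches $j=n$ unless it stops at some $j(\si)<n$ with $\nu(I_{j(\si)}(\si))>\delta\ell_{j(\si)}$.

Suppose that it stops for every $\si\in\mathcal G$. Selecting greedily by size, we find finitely many $\si_k\in\mathcal G$ whose stopping intervals are disjoint, and such that the stopping interval of any $\si\in\mathcal G$ meets that of some $\si_k$ with $i:=j(\si_k)\le j(\si)$. By nesting, $I_i(\si)$ and $I_i(\si_k)$ then have a common point. By \eqref{3.6} there are $|\te|,|\te'|\le\ell_i$ such that
\[
\rho_{R_i}(X(\si+\te),X(\si_k+\te');z)\le2\eps\ell_iR_i\le\ell_iR_i/8,\quad|z|\le R_i.
\]
Let $L$ be the distance between $\si+\te$ and $\si_k+\te'$. If $L>\ell_i$, the segment joining them has $\nu$-measure at most $2\delta L$, because $\si\in\mathcal G$. This contradicts \eqref{3.5}. Hence $|\si-\si_k|\le3\ell_i$, and
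\[
\ell_0\le|\mathcal G|\le6\sum_k\ell_{j(\si_k)}\le6\nu_0/\delta=o(\ell_0).
\]
This is impossible for small $\ell_0$.

So the process reaches $j=n$ for some $\si$. We obtain points $s,t$ within $C\ell_0$ of $s_0,t_0$ such that $\rho_{R_n}(s,t;z)\le N$ for $|z|\le R_n$. On the disk $|\la|\le R_n^2$, the entry $M_{1,2}(t,s;\la)$ is thus bounded by $e^N/R_n$, and all entries are bounded by $e^NR_n$. By Cauchy's estimates, the $k$th Taylor coefficients are at most $e^NR_n^{1-2k}$. Let $R_0\to\infty$. Every limit point $(s,t)$ satisfies $s\sim t$. Finally let $\ell_0\downarrow0$ and recall that $\sim$ is closed.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Real Tree Associated with a Sturm--Liouville Expression} \lb{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By \eqref{2.4} and Appendix \ref{sA}, every sequence $R_n\to\infty$ has a subsequence along which
\begin{equation}
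R_n^{-1}\rho_{R_n}(s,t;R_n\,\cdot)\to d(s,t;\cdot)\ \text{ in }L^1_{\rm loc}(\bbC),
\end{equation}
uniformly in $s,t\in[a,b]$, with each $d(s,t;\cdot)$ subharmonic. We call $d$ a \emph{limit metric}. If $d$ is one, so is $K^{-1}d(\cdot,\cdot\,;Kz)$ for $K>0$. By a diagonal argument, the limit metrics form a compact set.

\begin{lemma} \lb{l4.1}
Assume Hypothesis \ref{h2.1} and let $d$ be a limit metric. Then: \\
$(i)$ For each $z$, $d(\cdot,\cdot\,;z)$ is a pseudometric that satisfies \eqref{2.5} without the term $\ln8$. It is even in $\Re z$ and in $\Im z$. \\
$(ii)$ At each regular point, $d(x,x+h;\cdot)/|h|\to\mu(x)\omega_x$ in $L^1(\bbD)$ as $h\to0$. \\
$(iii)$ For $s<t$, $d(s,t;z)\le L_e(s,t)\eta+L_h(s,t)\xi$. \\
$(iv)$ For $s<t$, $d(s,t;z)-|S_e(s,t)|\eta-|S_h(s,t)|\xi$ is subharmonic in $\bbC$.
\end{lemma}
\begin{proof}
The inequalities in $(i)$ hold a.e., and hence everywhere, since both sides are subharmonic. Item $(ii)$ follows from \eqref{2.8}. By \eqref{2.4}, $d(s,\cdot\,;z)$ is absolutely continuous. By \eqref{2.7} and scaling, its derivative at a regular point $x$ is at most $\mu(x)\omega_x(z)$. This gives $(iii)$.

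For $(iv)$, pass to a subsequence along which each $R_n^{-1}\ln|M_{j,k}(t,s;R_n^2z^2)|$ tends either to $-\infty$ or to a subharmonic function $v_{j,k}$. Then $d(s,t;\cdot)=\max v_{j,k}$. By Lemma \ref{l2.7} and evenness, the Riesz measure of each $v_{j,k}$ dominates that of $|S_e|\eta+|S_h|\xi$. A maximum of subharmonic functions is subharmonic, so $(iv)$ follows.
\end{proof}

A priori, the tree defined by $d(\cdot,\cdot\,;z)$ depends on $z$. We say that $d$ is \emph{rigid} on a compact interval $I$ if
\begin{equation}
d(s,t;z)=\alpha(s,t)\eta+\beta(s,t)\xi,\quad s,t\in I,
\end{equation}
for some $\alpha,\beta\ge0$. Then $d_T=\alpha+\beta=d(\cdot,\cdot\,;1+i)$ makes $I/\{d_T=0\}$ a real tree; let $\pi$ be the quotient map. Along an arc of this tree $\alpha$ and $\beta$ are both additive, since both satisfy the triangle inequality. Lemma \ref{l4.1}\,$(ii)$ gives
\begin{equation} \lb{4.3}
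d_T(x,x+h)=\mu(x)|h|+o(h)\ \text{ at regular interior points $x$ of $I$.}
\end{equation}

Given $s,t\in I$ and $0\le h\le d_T(s,t)$, let $x(h)$ be the first point, on moving from $s$ to $t$, that $\pi$ maps to the point at distance $h$ from $\pi(s)$ on the arc $[\pi(s),\pi(t)]$. We call $x(\cdot)$ the \emph{arc parametrization} from $s$ to $t$. It is monotone, and hence differentiable a.e. The point $x(h)$ is regular for a.e.\ $h$, because the absolutely continuous function $d_T(s,\cdot)$ maps null sets to null sets. By \eqref{4.3}, $|x'(h)|\mu(x(h))=1$ for a.e.\ $h$.

\begin{lemma} \lb{l4.2}
Let $d$ be rigid on $I$ and on $\wti I$, and let $x(\cdot)$, $\wti x(\cdot)$ be arc parametrizations in these intervals. Suppose that $d(x(h),\wti x(h);z)=0$ for $|z|<r_0$ and for all $h$ in an open interval. Then $x(h)\sim\wti x(h)$ for almost all these $h$.
\end{lemma}
\begin{proof}
Take $h$ such that $s_0=x(h)$ and $t_0=\wti x(h)$ are regular, and $|x'(h)|\mu(s_0)=|\wti x'(h)|\mu(t_0)=1$. For $|z|<r_0$ and small $\si$ we have $d(s_0,x(h+\si);z)=d(t_0,\wti x(h+\si);z)$. By Lemma \ref{l4.1}\,$(ii)$, the points $s_0$ and $t_0$ are of the same type.

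Put $X(\si)=s_0+\si x'(h)$ and $\wti X(\si)=t_0+\si\wti x'(h)$. These differ from $x(h+\si)$ and $\wti x(h+\si)$ by $o(\si)$. As $s_0,t_0$ are Lebesgue points, \eqref{2.4} shows that $d(X(\si),\wti X(\si);z)=o(\si)$ uniformly for $|z|<r_0$. The sub-mean value inequality then gives $\limsup_nE(0,0;\ell,r_0R_n/2)\to0$ as $\ell\downarrow0$, and Theorem \ref{t3.3} applies.
\end{proof}

\begin{lemma} \lb{l4.3}
There is a limit metric that is rigid on every compact interval on which one of the four sign patterns of $(p,r)$ occurs only on a null set.
\end{lemma}
\begin{proof}
Let $d_0$ be any limit metric, and let $d$ be a limit of $K^{-1}d_0(\cdot,\cdot\,;Kz)$ along some sequence $K\to\infty$. Suppose that a hyperbolic pattern is absent from $[s,t]$, so that $|S_h|=L_h$. By Lemma \ref{l4.1}\,$(iii)$ and $(iv)$, the function $L_e\eta+L_h\xi-d_0(s,t;\cdot)$ is nonnegative, $O(|z|)$, and superharmonic in the upper half-plane. Lemma \ref{lA.1}\,$(ii)$ yields $d(s,t;z)=(L_e-c)\eta+L_h\xi$ for some $c$, and $c\le L_e$ since $d\ge0$. If an elliptic pattern is absent, use the right half-plane instead.
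\end{proof}

\begin{lemma} \lb{l4.4}
If a limit metric $d$ is rigid on $[x_1,x_0]$ and on $[x_0,x_2]$, then it is rigid on $[x_1,x_2]$.
\end{lemma}
\begin{proof}
Fix $s\in[x_1,x_0]$ and $t\in[x_0,x_2]$. Let $x(\cdot)$ and $\wti x(\cdot)$ be the arc parametrizations from $x_0$ to $s$ and from $x_0$ to $t$. Let $h_*$ be the largest $h$ with $d(x(h),\wti x(h);\cdot)\equiv0$. If $h_*$ is the length of one of the two arcs, then $d(s,t;\cdot)$ has the required form. Otherwise put
\begin{align*}
f_h&=d(x(h_*),x(h_*+h);\cdot)=\alpha_h\eta+\beta_h\xi,\\
\wti f_h&=d(\wti x(h_*),\wti x(h_*+h);\cdot)=\wti\alpha_h\eta+\wti\beta_h\xi,
\end{align*}
where $\alpha_h+\beta_h=\wti\alpha_h+\wti\beta_h=h$. Let $G(z)$ be the Gromov product of $s$ and $t$ at $x(h_*)$ with respect to $d(\cdot,\cdot\,;z)$. It is nonnegative and superharmonic in the open quadrants. If it vanishes there, then $d(s,t;\cdot)=d(s,x(h_*);\cdot)+d(\wti x(h_*),t;\cdot)$ and we are done.

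Suppose not. Then $G\ge c\,\xi\eta$ for $|z|\le3$, with some $c>0$, by Lemma \ref{lA.1}\,$(i)$. By \eqref{A.3}, the subharmonic function $D_{h,k}=d(x(h_*+h),\wti x(h_*+k);\cdot)$ equals
\begin{equation} \lb{4.4}
D_{h,k}=|f_h-\wti f_k|+2\big(\min\{f_h,\wti f_k\}-G\big)_+.
\end{equation}
We claim that, for small $h$,
\begin{equation} \lb{4.5}
G\ge\min\{f_h,\wti f_h\}\ \text{ on the annulus }1<|z|<2.
\end{equation}
By symmetry it suffices to treat the part $\mathcal A$ of the annulus where $\eta\le\xi$. There $\xi\ge0.7$ and $G\ge c\eta/2$. This proves the claim if $\beta_h$ or $\wti\beta_h$ vanishes for some $h>0$.

Otherwise, for every small $\beta>0$ we can choose $h,k$ with $\beta_h=\wti\beta_k=\beta$, and $m=\max\{h,k\}\to0$ as $\beta\to0$. On the larger region $\{1/2<|z|<3,\ \eta\le2\xi\}$ we have $G\ge c\eta/5$. Put $C_1=30/c$. If $m\le c/10$, then \eqref{4.4} shows that on this region
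\[
D_{h,k}\le m\eta+6\beta\,\mathbf 1_{\{\eta<C_1\beta\}}.
\]
Let $z\in\mathcal A$ with $\eta\le C_1\beta$. Averaging over the disk of radius $32C_1\beta$ about $z$ gives $D_{h,k}(z)\le33C_1m\beta+\beta/4$, which is at most $\beta/2$ if $\beta$ is small. By \eqref{4.4}, $G(z)\ge\beta\xi-\beta/4\ge\beta/4$. For $z\in\mathcal A$ with $\eta>C_1\beta$ we have $G(z)\ge15\beta$. So $G$ is bounded below on $\mathcal A$ by a positive constant, and \eqref{4.5} follows.

For small $h$, \eqref{4.4} and \eqref{4.5} give $D_{h,h}=|\alpha_h-\wti\alpha_h||\eta-\xi|$ on the annulus. Since $|\eta-\xi|$ is not subharmonic near the real axis, $D_{h,h}$ vanishes on the annulus, and hence for $|z|<2$. By Lemma \ref{l4.2}, $x(h_*+h)\sim\wti x(h_*+h)$ for almost all small $h>0$. Then $D_{h,h}\equiv0$, contrary to the choice of $h_*$.
\end{proof}

We can now prove the structure theorem on which the inverse results rest.

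\begin{theorem} \lb{t4.5}
Assume Hypothesis \ref{h2.2}. Then the following hold: \\
$(i)$ The quotient $T=[a,b]/\!\sim$ is a real tree with respect to a metric $d_T$, for which the quotient map $\pi$ is continuous and \eqref{4.3} holds. The path $\gamma$ factors through $\pi$. \\
$(ii)$ If $\ln\|M(t,s;\la)\|=o(|\la|^{1/2})$ as $|\la|\to\infty$, then $s\sim t$. In particular, $M(t,s;\cdot)$ is constant. \\
$(iii)$ If $\tau$ is reduced, then $d_T(s,t)=\int_s^t\mu\,dx$ for $s<t$. If $p$ or $r$ has a fixed sign, then $\tau$ is reduced.
\end{theorem}
\begin{proof}
Take $d$ from Lemma \ref{l4.3}. Let $\Sigma'\subseteq\Sigma$ be the closed set of points that have no neighborhood in $[a,b]$ on which $d$ is rigid. By Lemma \ref{l4.4} and continuity, $d$ is rigid on the closure of every component of $[a,b]\setminus\Sigma'$. Applying Lemma \ref{l4.4} again, we see that $\Sigma'$ has no isolated points. Being compact and countable, it is empty. Hence $d$ is rigid on $[a,b]$.

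Both $s\sim t$ and the assumption in $(ii)$ imply $d_T(s,t)=0$. So $(i)$ and $(ii)$ will follow once we show that $d_T(s,t)=0$ implies $s\sim t$. Let $s<t$ with $d_T(s,t)=0$, and put $Z=\{x\in[s,t]\,|\,d_T(s,x)=0\}$. By \eqref{4.3}, the regular points of the closed set $Z$ are isolated in it, so $Z$ is a null set.

Let $(s',t')$ be a component of $[s,t]\setminus Z$, and pick $m\in(s',t')$. The arc parametrizations $x(\cdot)$ from $s'$ to $m$ and $\wti x(\cdot)$ from $t'$ to $m$ describe the same arc. By Lemma \ref{l4.2}, $x(h)\sim\wti x(h)$ for a.e.\ $h$. As $h\downarrow0$, these points converge to points of $Z$, which must be $s'$ and $t'$. Hence $s'\sim t'$.

Thus the absolutely continuous functions $W(\cdot\,;\la)$ and $\psi^\top\psi/\|\psi\|^2$ have zero increment over each component. Since $Z$ is null, they have zero increment over $[s,t]$. This means that $s\sim t$.

If $\tau$ is reduced, then $\pi$ is an injective path in a tree. It therefore runs monotonically along an arc, and \eqref{4.3} gives the formula in $(iii)$. If $p$ or $r$ has a fixed sign, then $|S_e|=L_e$ and $|S_h|=L_h$. By Lemma \ref{l4.1}, $d-L_e\eta-L_h\xi$ is then subharmonic, nonpositive, and zero at $z=0$, so it vanishes. Consequently $d_T(s,t)>0$ for $s<t$.
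\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inverse Spectral Theory} \lb{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Tree-like paths and tree-like equivalence are defined in Appendix \ref{sA}. We first determine when the Dirichlet-to-Neumann map fails to exist. Note that Hypothesis \ref{h2.2} is preserved under reflection, under a change of sign of all coefficients, and under concatenation of two expressions.

\begin{theorem} \lb{t5.1}
Assume Hypothesis \ref{h2.2}. Then the following are equivalent: \\
$(i)$ Every $\la\in\bbC$ is a Dirichlet eigenvalue of $\tau$. \\
$(ii)$ $a\sim b$. \\
$(iii)$ The path $\gamma$ is tree-like.
\end{theorem}
\begin{proof}
Clearly $(ii)$ implies $(i)$, and $(ii)$ implies $(iii)$ by Theorem \ref{t4.5}\,$(i)$. If $(iii)$ holds, all iterated integrals of $\gamma$ vanish, and iteration of \eqref{2.2} gives $W(b;\la)=I$. So $M$ is constant, and Theorem \ref{t4.5}\,$(ii)$ gives $(ii)$.

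Assume $(i)$. An entire function of order at most $1/2$ without zeros is constant, and so
\[
M(\la)=\begin{pmatrix}c&0\\k(\la)&1/c\end{pmatrix}
\]
with a constant $c$. We must show that $k$ is constant. If $\tau$ is followed by its mirror image, the transfer matrix becomes $\si_3M^{-1}\si_3M$, where $\si_3=\diag(1,-1)$. This matrix has diagonal entries $1$ and lower left entry $2ck$. We may therefore assume that $c=1$.

Now let $\tau$ be followed by a translated copy of itself on $[b,b']$, and take $d_T$ as in the proof of Theorem \ref{t4.5} for the doubled expression. Since $M^2$ arises from $M$ by replacing $k$ with $2k$, we have $d_T(a,b)=d_T(b,b')=d_T(a,b')$. In a tree this forces the arcs $[\pi(a),\pi(b)]$ and $[\pi(b),\pi(b')]$ to have the same midpoint. Choose $m\in[a,b]$ above this midpoint. Its translate $m'=m+b-a$ lies above the same point, and so $m\sim m'$.

With $V(\la)=M(m,a;\la)$, this says that $K=VMV^{-1}$ is constant and lower triangular. If $K=I$, we are done. Otherwise $\ker(K-I)$ is spanned by $(0,1)^\top$ and contains the second column of $V$. Then $V$ is lower triangular with constant diagonal, and $M=V^{-1}KV$ is constant.
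\end{proof}

The next theorem is our main result. Objects associated with a second expression $\wti\tau$ on $(\wti a,\wti b)$ carry a tilde.

\begin{theorem} \lb{t5.2}
Let $\tau$ and $\wti\tau$ satisfy Hypothesis \ref{h2.2}, and suppose that their Dirichlet-to-Neumann maps exist. Then the following hold: \\
$(i)$ $\Lambda_{1,1}=\wti\Lambda_{1,1}$ if and only if $\gamma$ and $\wti\gamma$ are tree-like equivalent. \\
$(ii)$ $\Lambda=\wti\Lambda$ if and only if, in addition, $\Phi(b)=\wti\Phi(\wti b)$. \\
$(iii)$ Suppose that both expressions are reduced and $\Lambda_{1,1}=\wti\Lambda_{1,1}$. Then there are an increasing bijection $\chi\colon[a,b]\to[\wti a,\wti b]$ and a function $\kappa>0$, with $\chi,\chi^{-1},\kappa,\kappa^{[1]}$ absolutely continuous and $\kappa(a)=1$, $\kappa^{[1]}(a)=0$, such that
\begin{equation} \lb{5.1}
\wti p\circ\chi=\chi'\kappa^2p,\quad\chi'\,(\wti r\circ\chi)=\kappa^2r,\quad\chi'\,(\wti q\circ\chi)=\kappa\big(q\kappa-(\kappa^{[1]})'\big)\ \text{ a.e.}
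\end{equation}
If $\Lambda=\wti\Lambda$, then also $\kappa(b)=1$ and $\kappa^{[1]}(b)=0$.
\end{theorem}
\begin{proof}
Let $\widehat\tau$ be the expression obtained by running backwards through $\wti\tau$, that is, using the coefficients $-\wti p(-x)$, $-\wti q(-x)$, $-\wti r(-x)$, and then forwards through $\tau$. Its transfer matrix is $M\wti M^{-1}$. Up to an invertible affine map, its path \eqref{2.2} is the reversal of $\wti\gamma$ followed by $\gamma$. One computes
\[
(M\wti M^{-1})_{1,2}=M_{1,2}\wti M_{1,2}\,(\Lambda_{1,1}-\wti\Lambda_{1,1}).
\]
Hence $(i)$ is Theorem \ref{t5.1} applied to $\widehat\tau$. That theorem also shows that $M\wti M^{-1}$ is then constant. Since $\Lambda$ and $M$ determine each other, $(ii)$ follows by setting $\la=0$.

In the situation of $(iii)$, the two halves of $\widehat\tau$ define injective paths in its tree with the same endpoints. They trace the same arc. This gives an increasing homeomorphism $\chi$ with $x\sim\chi(x)$. By Theorem \ref{t4.5}\,$(iii)$ we have $\int_a^x\mu=\int_{\wti a}^{\chi(x)}\wti\mu$, so $\chi$ and $\chi^{-1}$ are absolutely continuous. The relation $x\sim\chi(x)$ means that
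\begin{equation} \lb{5.2}
\wti M(\chi(x),\wti a;\la)=K(x)M(x,a;\la),\quad K=\begin{pmatrix}1/\kappa&0\\h&\kappa\end{pmatrix},
\end{equation}
with $K$ independent of $\la$. Taking $\la=0$ shows that $K$ is absolutely continuous with $K(a)=I$, so $\kappa>0$. Differentiation of \eqref{5.2} gives
\[
\chi'\begin{pmatrix}0&1/(\wti p\circ\chi)\\(\wti q-\la\wti r)\circ\chi&0\end{pmatrix}K=K'+K\begin{pmatrix}0&1/p\\q-\la r&0\end{pmatrix}.
\]
The $(1,2)$ entry is the first identity in \eqref{5.1}. The $(1,1)$ entry then gives $h=-\kappa^{[1]}$, and the $(2,1)$ entry gives the other two identities. If $\Lambda=\wti\Lambda$, then $K(b)=I$.
\end{proof}

\begin{remark}
Consider a general boundary data map $\Lambda_{A,B}^{A',B'}$ of \cite{CGNZ14} whose two trace maps are jointly injective on the Cauchy data in $\bbC^4$. Where it exists, its graph is the image of the graph of $M(\la)$ under a fixed invertible matrix. It therefore determines $M$, and the proof above applies to it without change.
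\end{remark}

Theorem \ref{t5.2} has the following consequence of Borg type.

\begin{corollary}
Let $\tau$ and $\wti\tau$ satisfy Hypothesis \ref{h2.2}. Suppose that they have the same spectra, counted with algebraic multiplicity and different from $\bbC$, for the two boundary conditions $u(a)=u(b)=0$ and $u^{[1]}(a)=u(b)=0$. After multiplication of $(\wti p,\wti q,\wti r)$ by a nonzero real constant, $\gamma$ and $\wti\gamma$ are tree-like equivalent. If both expressions are reduced, then \eqref{5.1} holds.
\end{corollary}
\begin{proof}
By Hadamard's theorem the two spectra determine $M_{1,2}$ and $M_{1,1}$, and hence $\Lambda_{1,1}$, up to constant factors. Multiplying all three coefficients by $c$ multiplies $\Lambda_{1,1}$ by $c$.
\end{proof}

The method also applies to canonical systems. In the next theorem $\mathcal H$ may be positive definite on an arbitrary measurable set and negative definite on its complement. For $\mathcal H>0$ the statement reduces to a case of de Branges's theorem \cite{dB68}.

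\begin{theorem}
Let $\mathcal H$ and $\wti{\mathcal H}$ be integrable real symmetric $2\times2$ matrix functions on compact intervals, with positive determinant a.e. The systems $W'=-zJ\mathcal HW$ and $\wti W'=-zJ\wti{\mathcal H}\wti W$ have the same monodromy matrix for all $z\in\bbC$ if and only if the paths $\int\mathcal H\,dx$ and $\int\wti{\mathcal H}\,dx$ are tree-like equivalent.
\end{theorem}
\begin{proof}
Sufficiency follows from the vanishing of the iterated integrals. For necessity, concatenate the systems as above, so that the monodromy matrix is $I$. Let $W(x;z)$ be the fundamental matrix of the combined system. Replace $\rho_R(s,t;z)$ by $\ln\|W(t;z)W(s;z)^{-1}\|$, let $s\sim t$ mean $W(s;\cdot)=W(t;\cdot)$, and put $\mu=(\det\mathcal H)^{1/2}$. Regular points are the Lebesgue points with $\det\mathcal H>0$, and all of them count as elliptic.

At such a point $x_0$, a constant change of basis in ${\rm SL}_2(\bbR)$ makes $\mathcal H(x_0)=\pm\mu(x_0)I$. The system is then a perturbation of $\mp z\mu(x_0)J$, as in \eqref{2.9}. So Lemma \ref{l2.6} holds with $\nu_{x_0}(I)=C\int_I\|\mathcal H-\mathcal H(x_0)\|\,dx$, the zeros being counted on both real half-axes. Lemma \ref{l2.5} is unchanged. Section \ref{s3} uses only these two lemmas, invariance under $z\mapsto\overline z$, and Cauchy's estimates, so it remains valid.

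As in Lemma \ref{l4.1}, every limit metric satisfies $d(s,t;z)\le\eta\int_s^t\mu\,dx$. The difference is superharmonic in the upper half-plane. The argument of Lemma \ref{l4.3} therefore gives a limit metric that is rigid on the whole interval, with $\beta=0$. Lemma \ref{l4.2} and the proof of Theorem \ref{t4.5} show that the quotient by $\sim$ is a real tree. The path $\int\mathcal H\,dx$ factors through it, and the two endpoints are identified.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Brief Outlook} \lb{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The countability of $\Sigma$ was used only to produce one limit metric that is rigid on $[a,b]$. Section \ref{s3} and Lemma \ref{l4.2} need Hypothesis \ref{h2.1} alone. We do not know whether a rigid limit metric always exists. If it does, all results of Section \ref{s5} hold under Hypothesis \ref{h2.1}.

The assumption that $1/p$ and $r$ are nonzero a.e.\ enters through Lemma \ref{l2.6}. Without it, parts of the interval may be invisible at exponential order, and our method gives no information about them. Finally, reality of the coefficients cannot simply be dropped. For analytic complex coefficients the contour of integration can be deformed, which is an ambiguity of a different kind.

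\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subharmonic Functions and Real Trees} \lb{sA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A sequence of subharmonic functions on a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function \cite[Theorem\ 4.1.9]{Ho90}. A subharmonic function is the pointwise limit of its averages over shrinking disks. Hence an inequality between subharmonic or continuous functions that holds a.e.\ holds everywhere. The following facts are classical as well.

\begin{lemma} \lb{lA.1}
$(i)$ Let $v\ge0$ be superharmonic in the open first quadrant, $v\not\equiv0$. On each bounded subset, $v\ge c\,\xi\eta$ for some $c>0$. \\
$(ii)$ Let $v$ be superharmonic in the upper half-plane with $0\le v\le C|z|$, and put $c=\inf v/\eta$. Then $v(Kz)/K\to c\eta$ in $L^1$ on bounded subsets as $K\to\infty$.
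\end{lemma}
\begin{proof}
For $(i)$, note that $v$ is bounded below by a positive constant on some disk. Now compare $v$ with the Green's function of the quadrant.

In $(ii)$ we may assume $c=0$. If the claim fails, there are $K_n\to\infty$ and a small disk, far from the boundary relative to its radius, over which the means of $v(K_nz)/K_n$ are bounded away from zero. By the super-mean value inequality, these functions are bounded away from zero on that disk. Comparison with the Green's function of the half-plane gives $v(K_nz)/K_n\ge c'\eta$ for $|z|\le1$, with $c'>0$ independent of $n$. Thus $v\ge c'\eta$ everywhere, a contradiction.
\end{proof}

For a pseudometric $\varrho$, the Gromov product is
\begin{equation} \lb{A.1}
(x|y)_w=\tfrac12[\varrho(w,x)+\varrho(w,y)-\varrho(x,y)].
\end{equation}
The four-point inequality \eqref{2.5}, with an error $e_0$ in place of $\ln8$, can be rewritten as
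\begin{equation} \lb{A.2}
(x|y)_w\ge\min\{(x|v)_w,(v|y)_w\}-e_0/2.
\end{equation}
Suppose that $e_0=0$, that $x'$ lies metrically between $w$ and $x$, and that $y'$ lies metrically between $w$ and $y$. Applying \eqref{A.2} along the chain $x',x,y,y'$ and along the chain $x,x',y',y$ gives
\begin{equation} \lb{A.3}
(x'|y')_w=\min\{\varrho(w,x'),\varrho(w,y'),(x|y)_w\}.
\end{equation}

A \emph{real tree} is a metric space in which any two points are joined by a unique arc, and this arc is isometric to an interval. A connected metric space that satisfies the four-point inequality with $e_0=0$ is a real tree \cite[Theorem\ 3.40]{Ev08}.

A rectifiable path in a finite-dimensional vector space is \emph{tree-like} if it has the form $F\circ\pi$, where $\pi$ is a continuous loop in a real tree and $F$ is a map on that tree. All iterated integrals of positive order of a tree-like path vanish; see \cite{HL10} and \cite[Theorem\ 1.1]{BGLY16}. Two paths with the same initial point are \emph{tree-like equivalent} if the reversal of one, followed by the other, is tree-like.

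\end{document}
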